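\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Universal spaces and countable chains]
{Isometrically universal Banach spaces from Boolean algebras
whose chains are countable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brech and Koszmider proved that if the Banach spaces of a given uncountable
density have an isometrically universal member, then they have one of the
form $C(K_A)$, where $K_A$ is the Stone space of a Boolean algebra $A$ without
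uncountable well-ordered chains. We give a short proof of this theorem. The
Stone space consists of the integer-valued approximations of functionals in the
dual ball, and chains are excluded by dividing a segment into finitely many
equal parts. The argument rules out uncountable chains of every order type.
Consequently $C(K_A)$ may contain $\ell_\infty$ isometrically although $A$ does
not contain $\wp(\N)$, which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

For a compact Hausdorff space $K$, let $C(K)$ be the space of continuous
functions from $K$ to $\R$, normed by the supremum. The Stone space of a Boolean
algebra $A$ is written $K_A$. By Stone duality, a totally disconnected compact
space $K$ is homeomorphic to $K_A$, where $A$ is its algebra of clopen sets.

Fix an infinite cardinal $\kappa$. As in \cite{BK}, the symbols
$\mathcal A_\kappa$, $\mathcal B_\kappa$ and $\mathcal C_\kappa$ stand for the
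classes of Boolean algebras, Banach spaces and compact spaces whose cardinality,
density and weight, respectively, do not exceed $\kappa$. A member of
$\mathcal B_\kappa$ is \emph{isometrically universal} if it contains a linearly
isometric copy of every member. A member of $\mathcal A_\kappa$ is
\emph{universal} if every member embeds into it, and a member of
$\mathcal C_\kappa$ is \emph{universal} if it maps continuously onto every
nonempty member.

If $A$ is universal for $\mathcal A_\kappa$, then $C(K_A)$ is isometrically
universal for $\mathcal B_\kappa$. For $\kappa=2^\omega$ the existence of such
objects is independent of ZFC; see the introduction of \cite{BK} for the
history. C.~Brech and P.~Koszmider \cite[Theorem 1.1]{BK} showed that for
uncountable $\kappa$ the converse implication fails as soon as an isometrically
universal space exists. Our aim is a simpler proof of their theorem. It gives the
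following form, in which the chains are no longer required to be well-ordered.

\begin{theorem}\label{main}
Let $\kappa$ be uncountable and suppose that $\mathcal B_\kappa$ has an
isometrically universal member. Then it has one of the form $C(K_A)$, where
$A\in\mathcal A_\kappa$ and every chain in $A$ is countable. In particular $A$
has no uncountable well-ordered chain, $A$ is not universal for
$\mathcal A_\kappa$, and $K_A$ is not universal for $\mathcal C_\kappa$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{embedding} to an isometrically universal
$X\in\mathcal B_\kappa$. The resulting space $C(K_A)$ belongs to
$\mathcal B_\kappa$ and contains $X$ isometrically, so it is isometrically
universal too, and all chains in $A$ are countable. The ordinal interval
$[0,\omega_1]$ belongs to $\mathcal C_\kappa$. Its clopen algebra belongs to
$\mathcal A_\kappa$ and contains the uncountable chain
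$\{[0,\alpha]:\alpha<\omega_1\}$. Hence this algebra does not embed into $A$,
and, dually, $K_A$ does not map continuously onto $[0,\omega_1]$.
\end{proof}

The proof in \cite{BK} obtains a totally disconnected preimage of the dual ball
from binary expansions of coordinates, and then has two stages. First, an
$\omega_1$-chain of clopen sets in the preimage is converted into a chain of
relatively open subsets of a convex part of the ball, each containing the
closures of its predecessors \cite[Proposition 2.4]{BK}. Second, such chains are
excluded by passing to the weak topology and using connectedness and Kaplansky's
theorem on countable tightness \cite[Proposition 3.1]{BK}. A.~Avil\'es and
G.~Plebanek \cite{AP} generalized the second stage to separably connected compact
spaces. A related result, on chains of continuous functions on the dual ball, is
due to T.~Kania and R.~J.~Smith \cite{KS}.

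We use a different preimage, for which one finite induction replaces both stages.
A functional is represented by every integer-valued function that is within $1$
of it on a dense set. Rounding to a nearest integer uses only half of this
tolerance, and the other half lets us move along a segment of the dual ball in
steps of a fixed length. No chain has to be transferred to the ball, and the
argument about chains needs no interiors, closures, weak topology or tightness.
The preimage is defined in Section \ref{secpreimage} and its chains are treated
in Section \ref{secchains}.

Several ingredients are borrowed. From \cite{BK} we take the plan of covering
the dual ball, the use of convexity and of a $\Delta$-system, and the device of
mixing the coordinates of two representatives of one functional. Overlapping
conditions which leave a free choice at a point are exploited, under the name of
pseudoclopens, in \cite[Sections 4 and 5]{AP}. Coding a linear function by an
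integer-valued function at bounded distance from it is familiar from the
construction of the ``Eudoxus reals'' (see \cite{arthan}). Finally, Section
\ref{secchains} is modelled on the $\Delta$-system proof of the classical fact
that chains in free Boolean algebras are countable (for the fact, see
\cite{horn}).

The introduction of \cite{BK} asks whether obstructions other than well-ordered
chains can be used, and whether $A$ must contain $\wp(\N)$ when $C(K_A)$ contains
$\ell_\infty$ isometrically. Proposition \ref{embedding} shows that any
uncountable chain is such an obstruction, and so the second question has a
negative answer.

\begin{corollary}
There is $A\in\mathcal A_{2^\omega}$ such that $\ell_\infty$ embeds isometrically
into $C(K_A)$ but $\wp(\N)$ does not embed into $A$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{embedding} to $\ell_\infty\in\mathcal B_{2^\omega}$. The
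sets $\{q\in\Q:q<r\}$, for $r\in\R$, form an uncountable chain in $\wp(\Q)$,
which is isomorphic to $\wp(\N)$.
\end{proof}

All Banach spaces are real. The closed unit ball $B_{X^*}$ of the dual of $X$
carries the weak$^*$ topology, $\Z$ is discrete, and $s|J$ is the restriction of
$s$ to $J$. A chain is a linearly ordered subset. Besides Stone duality and the
theorems of Hahn--Banach, Banach--Alaoglu and Stone--Weierstrass, we use only the
$\Delta$-system lemma (see \cite{jech}): if $(J_i)_{i\in I}$ are finite sets and
$I$ is uncountable, then there are an uncountable $I'\subseteq I$ and a finite
set $R$ such that $J_i\cap J_k=R$ for all distinct $i,k\in I'$.

\section{A totally disconnected preimage of the dual ball}\label{secpreimage}

Fix a Banach space $X$ and a set $D$ which is norm dense in the whole of $X$.

\begin{definition}
A function $s\in\Z^D$ \emph{approximates} $f\in B_{X^*}$ if
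\[|s(d)-f(d)|\leq 1\quad\text{for all } d\in D.\]
Let $K\subseteq\Z^D$ be the set of all functions which approximate some element
of $B_{X^*}$, with the product topology.
\end{definition}

At a coordinate $d$, the elements of $K$ take their values in the finite set
$Z_d=\{k\in\Z:|k|\leq\|d\|+1\}$. So for finite $J\subseteq D$ there are only
finitely many restrictions $s|J$ with $s\in K$.

\begin{lemma}\label{preimage}
The space $K$ is compact and totally disconnected, and $X$ embeds isometrically
into $C(K)$.
\end{lemma}

\begin{proof}
The set $G$ of pairs $(s,f)$ such that $s$ approximates $f$ is closed in the
compact space $\big(\prod_{d\in D}Z_d\big)\times B_{X^*}$. Hence its projection
$K$ is compact, and $K$ is totally disconnected because $\Z^D$ is.

If $s$ approximates both $f$ and $g$, then $|f-g|\leq 2$ on $D$, hence on $X$,
and so $f=g$ by linearity. Thus the projection of $G$ onto $K$ is one-to-one, and
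therefore a homeomorphism. It follows that the unique functional $\pi(s)$
approximated by $s$ depends continuously on $s\in K$. The map
$\pi:K\to B_{X^*}$ is onto, since the values of any functional can be rounded to
integers. By the Hahn--Banach theorem, $(Tx)(s)=\pi(s)(x)$ defines a linear
isometry $T$ of $X$ into $C(K)$.
\end{proof}

We say that $U\subseteq K$ \emph{depends on} $J\subseteq D$ if $s\in U$, $t\in K$
and $s|J=t|J$ imply $t\in U$. By compactness, a clopen subset of $K$ is a finite
union of basic open sets, so it depends on a finite set.

\section{Chains of clopen sets}\label{secchains}

\begin{lemma}\label{walk}
Let $n\geq 1$ be an integer, $m=4n$ and $R\subseteq D$. Let
$U_0\subseteq\dots\subseteq U_{m+1}$ be subsets of $K$ such that each $U_j$
depends on a set $J_j\subseteq\{d\in D:\|d\|\leq n\}$, and suppose that
$J_j\cap J_{j+1}\subseteq R$ for $0\leq j\leq m$. If $s\in U_0$, $t\in K$ and
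$s|R=t|R$, then $t\in U_{m+1}$.
\end{lemma}

\begin{proof}
Let $s$ approximate $f$ and let $t$ approximate $g$. Divide the segment from $f$
to $g$ by the points
\[f_j=f+\frac{j}{m}(g-f)\in B_{X^*}\qquad(0\leq j\leq m).\]
If $\|d\|\leq n$, then consecutive values $f_j(d)$ differ by at most
$2n/m=1/2$. Put $s_0=s$ and $s_{m+1}=t$, and for $1\leq j\leq m$ put
\[
s_j(d)=
\begin{cases}
s(d) & \text{if } d\in R,\\
\text{an integer nearest to } f_j(d) & \text{if } d\in D\setminus R.
\end{cases}
\]
All these functions agree on $R$. We claim that for $0\leq j\leq m$,
\begin{equation}\label{near}
|s_j-f_j|\leq 1\ \text{ on } D
\qquad\text{and}\qquad
|s_{j+1}-f_j|\leq 1\ \text{ on } J_{j+1}.
\end{equation}
At $d\in R$ both inequalities hold because $s(d)=t(d)$ is within $1$ of $f(d)$
and of $g(d)$, hence of every number between them. Off $R$, the first is clear
from the definition of $s_j$. The second holds for $j=m$ because $t$ approximates
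$g=f_m$, and for $j<m$ because on $J_{j+1}\setminus R$ we have
\[|s_{j+1}-f_j|\leq|s_{j+1}-f_{j+1}|+|f_{j+1}-f_j|\leq\tfrac12+\tfrac12.\]
This proves \eqref{near}. In particular $s_0,\dots,s_{m+1}$ belong to $K$.

We show by induction that $s_j\in U_j$, the case $j=0$ being given. Suppose that
$j\leq m$ and $s_j\in U_j$. Let $u$ be equal to $s_{j+1}$ on $J_{j+1}$ and to
$s_j$ elsewhere. By \eqref{near}, $u$ approximates $f_j$, so $u\in K$. Since
$J_j\cap J_{j+1}\subseteq R$, we have $u|J_j=s_j|J_j$, and so
$u\in U_j\subseteq U_{j+1}$. Since $u|J_{j+1}=s_{j+1}|J_{j+1}$, we get
$s_{j+1}\in U_{j+1}$. Thus $t=s_{m+1}\in U_{m+1}$.
\end{proof}

\begin{proposition}\label{embedding}
Let $\kappa$ be infinite and $X\in\mathcal B_\kappa$. There is
$A\in\mathcal A_\kappa$ such that every chain in $A$ is countable,
$C(K_A)\in\mathcal B_\kappa$, and $X$ embeds isometrically into $C(K_A)$.
\end{proposition}

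\begin{proof}
Construct $K$ from a dense set $D\subseteq X$ with $|D|\leq\kappa$, and let $A$
be the algebra of clopen subsets of $K$. By Lemma \ref{preimage} we may identify
$K_A$ with $K$, and $X$ embeds isometrically into $C(K_A)$. Each $U\in A$ depends
on a finite set $J_U\subseteq D$, and only finitely many subsets of $K$ depend on
a given finite set. Hence $|A|\leq\kappa$, and $C(K_A)\in\mathcal B_\kappa$ by
the Stone--Weierstrass theorem.

Suppose that $\mathcal U\subseteq A$ is an uncountable chain. Passing to an
uncountable subchain, we may assume that one integer $n\geq1$ bounds the norms of
the elements of all the sets $J_U$, $U\in\mathcal U$. By the $\Delta$-system
lemma we may also assume that there is a finite $R$ with $J_U\cap J_V=R$ for all
distinct $U,V\in\mathcal U$. Let $p$ be the number of restrictions $s|R$ with
$s\in K$, and let $\ell=4n+2$. Choose sets
$V_0\subsetneq V_1\subsetneq\dots\subsetneq V_{p\ell+1}$ in $\mathcal U$ and
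points
\[t_i\in V_{i\ell+1}\setminus V_{i\ell}\qquad(0\leq i\leq p).\]
Two of these $p+1$ points agree on $R$, say $t_i$ and $t_k$ with $i<k$. Lemma
\ref{walk}, applied to the $\ell$ sets $V_{i\ell+1},\dots,V_{(i+1)\ell}$ with
$s=t_i$ and $t=t_k$, gives $t_k\in V_{(i+1)\ell}\subseteq V_{k\ell}$. This
contradicts the choice of $t_k$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{arthan}
R.~D.~Arthan, \emph{The Eudoxus real numbers}, arXiv:math/0405454.

\bibitem{AP}
A.~Avil\'es and G.~Plebanek, \emph{On disconnected images of connected spaces},
arXiv:1610.04829.

\bibitem{BK}
C.~Brech and P.~Koszmider, \emph{An isometrically universal Banach space induced
by a non-universal Boolean algebra}, Proc. Amer. Math. Soc. \textbf{144} (2016);
arXiv:1505.04776. Numbering refers to the arXiv version.

\bibitem{horn}
A.~Horn, \emph{A property of free Boolean algebras}, Proc. Amer. Math. Soc.
\textbf{19} (1968), 142--143.

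\bibitem{jech}
T.~Jech, \emph{Set theory}, third millennium edition, Springer Monographs in
Mathematics, Springer, Berlin, 2003.

\bibitem{KS}
T.~Kania and R.~J.~Smith, \emph{Chains of functions in $C(K)$-spaces},
arXiv:1310.4035.

\end{thebibliography}

\end{document}
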